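\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{center}
{\large \bf Stable multivariate Eulerian polynomials and coincidental Coxeter groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
The stable multivariate Eulerian polynomials of types A and B attach to each descent a variable determined by its reflection. We classify the finite Coxeter groups that have such a refinement. In rank $n$, a stable polynomial of this kind has at most $n$ variables, and an irreducible group attains the bound if and only if it has one of the coincidental types $A_n$, $B_n$, $I_2(m)$, $H_3$. In type D there is essentially one multi-affine candidate, and it is never stable for $n\ge4$. We obtain a similar classification for affine Eulerian polynomials. For statistics determined by reflections, this settles in the negative the three cases left open by Visontai and Williams. We also show that the polynomial they proposed in affine type B is not stable for any $n\geq5$.

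\noindent {\bf AMS Classification 2020:} 05A15, 20F55, 26C10

\section{Introduction}

Many real-rooted polynomials in combinatorics are diagonals of multivariate polynomials with a stronger property. A polynomial $f\in\mathbb{R}[x_1,\dots,x_n]$ is called \emph{stable} if it is zero or has no zero at which all the variables have positive imaginary part. Setting all variables equal in a stable polynomial gives a real-rooted one.

The theory of Borcea and Br\"and\'en~\cite{BB} has made it possible to prove the stability of many generating polynomials. Examples are known for permutations~\cite{BHVW}, Stirling permutations~\cite{HV} and signed permutations~\cite{VW}. Yang and Zhang~\cite{YZ} used labeled plane trees to treat the Narayana polynomials of types A and B. These polynomials are built by an insertion algorithm, and each step of the algorithm brings in new variables.

In this paper, we ask how far this pattern extends beyond types A and B. We study the question for Eulerian polynomials, where it was raised by Visontai and Williams~\cite{VW}. The Eulerian polynomial of every finite Coxeter group is real-rooted, by the work of Frobenius, Brenti~\cite{Brenti}, and Savage and Visontai~\cite{SV}. The same holds for the affine Eulerian polynomials of Dilks, Petersen and Stembridge~\cite{DPS}; see~\cite{SV,AYZ}. Building on Br\"and\'en's result in type A, Visontai and Williams refined these polynomials by \emph{descent tops} in type B and in affine types A and C. They observed that two natural attempts fail in type D, and left open type D and affine types B and D.

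The descent top of a descent depends only on the pair of letters that form it, that is, on a reflection. This suggests the following definition. Let $W$ be a finite Coxeter group of rank $n$, with root system $\Phi$, positive roots $\Phi^+$ and simple roots $\Pi$. The descents of $w\in W$ correspond to the roots in $\Phi^+\cap w(-\Pi)$, whose reflections are known as the cover reflections of $w$. A \emph{coloring with $m$ colors} is a surjection $c\colon\Phi^+\to[m]=\{1,\dots,m\}$. We define
\[
F_c(\bm{x})=\sum_{w\in W}\ \prod_{\beta\in\Phi^+\cap w(-\Pi)}x_{c(\beta)} .
\]
Then $F_c(x,\dots,x)$ is the Eulerian polynomial of $W$. The descent top polynomials of types $A_n$ and $B_n$ arise by coloring each root with the largest index occurring in it, which takes $n$ colors.

Our main result is the following classification.

\begin{thm}\label{thm-main}
Let $W$ be a finite irreducible Coxeter group of rank $n$.
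\begin{itemize}
\item[(i)] If $F_c$ is stable, then $c$ has at most $n$ colors.
\item[(ii)] There is a coloring $c$ with $n$ colors such that $F_c$ is stable if and only if $W$ is of type $A_n$, $B_n$, $I_2(m)$ or $H_3$.
\end{itemize}
\end{thm}

The four types in (ii) are known as the \emph{coincidental} types; see~\cite{Williams}. In particular, for $n\ge 4$, no rule that assigns $n$ possible descent tops to the reflections of $D_n$ gives a stable polynomial. Additional variables for ascents cannot help, since setting them to $1$ preserves stability.

Suppose next that $\Phi$ is irreducible and crystallographic, with highest root $\theta$. Put $\widetilde\Pi=\Pi\cup\{-\theta\}$, and define $\widetilde F_c$ in the same way as $F_c$, with $\widetilde\Pi$ in place of $\Pi$. Its diagonal is the affine Eulerian polynomial. In affine type B, Visontai and Williams proposed a candidate of another kind. Substituting their polynomials $B_n(\bm x,\bm y)$ and $\widetilde C_n(\bm x,\bm y)$, which we recall in Section~\ref{sec-affine}, into an identity from~\cite{DPS} gives
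\begin{equation}\label{eq-VW}
\widetilde B_n(\bm x,\bm y)=2\,\widetilde C_n(\bm x,\bm y)-2n\,x_ny_nB_{n-1}(\bm x,\bm y).
\end{equation}
They verified its stability for $n\le4$ and asked about general $n$.

\begin{thm}\label{thm-affine}
The following statements hold.
\begin{itemize}
\item[(i)] Let $\Phi$ be an irreducible crystallographic root system of rank $n\ge4$. There is a coloring $c$ with $n$ colors such that $\widetilde F_c$ is multi-affine and stable if and only if $\Phi$ is of type $A_n$ or $C_n$.
\item[(ii)] The polynomial $\widetilde B_n(\bm x,\bm y)$ is not stable for any $n\ge5$.
\end{itemize}
\end{thm}

Here multi-affine means of degree at most one in each variable. Our classifications concern variables that are determined by the reflection. We do not decide whether type D has a stable refinement in which the variable of a descent depends on more of the element $w$.

The paper proceeds as follows. In Section~\ref{sec-proper}, we prove the bound on the number of colors and show that equality leads to a graph coloring problem. Section~\ref{sec-coin} gives the stable polynomials of the coincidental types. In Section~\ref{sec-exc}, we show that the coloring problem has no solution in types $E_6$, $E_7$, $E_8$, $F_4$ and $H_4$. In Section~\ref{sec-D}, we find its unique solution in type D and complete the proof of Theorem~\ref{thm-main}. Theorem~\ref{thm-affine} is proved in Section~\ref{sec-affine}.

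\section{Stable polynomials and proper colorings}\label{sec-proper}

In this section, we derive necessary conditions for the stability of $F_c$. We use three known results.

\begin{lem}[{\cite[Lemma 2.4]{Wagner}}]\label{lem-closure}
Partial differentiation, and the substitution of a real number for a variable, preserve stability.
\end{lem}

\begin{lem}[{\cite[Theorem 5.6]{Branden}}]\label{lem-Rayleigh}
A multi-affine polynomial $f\in\mathbb{R}[x_1,\dots,x_n]$ is stable if and only if, for all $i\ne j$, the polynomial
$\Delta_{ij}f=\partial_if\cdot\partial_jf-f\cdot\partial_i\partial_jf$
is nonnegative on $\mathbb{R}^n$.
\end{lem}

\begin{lem}[{\cite[Theorem 4.5]{BBL}, \cite[Theorem 3.2]{Branden}}]\label{lem-exchange}
Let $f$ be a stable polynomial with nonnegative coefficients. Then its homogenization is stable. Moreover, if $\bm x^\mu$ and $\bm x^\nu$ occur in the homogenization and $\mu_i>\nu_i$, then there is an index $j$ with $\mu_j<\nu_j$ such that $\bm x^\nu x_i/x_j$ also occurs.
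\end{lem}

As $w$ runs over $W$, the set $w(-\Pi)$ runs once over all simple systems $\Sigma$ of $\Phi$. Hence
\[
F_c=\sum_{\Sigma}\ \prod_{\beta\in\Sigma\cap\Phi^+}x_{c(\beta)} .
\]
We say that two roots are \emph{linked} if they belong to a common simple system. A coloring is \emph{proper} if linked positive roots have different colors. Thus $c$ is proper exactly when $F_c$ is multi-affine. The next proposition contains Theorem~\ref{thm-main}~(i).

\begin{prop}\label{prop-proper}
If $F_c$ is stable, then $c$ has at most $n$ colors. If it has $n$ colors, then it is proper.
\end{prop}

\begin{proof}
The only simple system contained in $\Phi^+$ is $\Pi$. So $F_c$ has a single monomial of degree $n$, namely $\bm x^\nu=\prod_{\alpha\in\Pi}x_{c(\alpha)}$. Homogenize $F_c$ with a variable $x_0$, so that $\nu_0=0$. Suppose that some monomial $\bm x^\mu$ has $\mu_i>\nu_i$ with $i\ge1$. The index $j$ given by Lemma~\ref{lem-exchange} is neither $0$ nor $i$. Then $\bm x^\nu x_i/x_j$ is a second monomial of degree $n$ in $F_c$, a contradiction.

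It follows that $F_c$ has degree $\nu_i$ in $x_i$. Every root belongs to a simple system, so $\nu_i\ge1$ for every color $i$. Both assertions now follow from $\sum_i\nu_i=n$.
\end{proof}

To recognize linked roots and to count simple systems, we use the following standard fact about chambers. We refer to~\cite{Humphreys} for background on root systems.

\begin{lem}\label{lem-faces}
Let $I\subseteq\Phi$ span the subspace $U$. Then $I$ is contained in a simple system of $\Phi$ if and only if it is a simple system of $\Phi\cap U$. In this case, the simple systems containing $I$ are in bijection with the regions into which the hyperplanes $\beta^\perp$, $\beta\in\Phi\setminus U$, divide $U^\perp$.
\end{lem}

\begin{proof}
If $I\subseteq\Sigma$, then $I$ is a simple system of $\Phi\cap U$, and the face of the chamber of $\Sigma$ that spans $U^\perp$ is one of the regions. Conversely, let $I$ be a simple system of $\Phi\cap U$, and let $p$ lie in a region. Only the hyperplanes of $\Phi\cap U$ pass through $p$. Hence exactly one chamber is described near $p$ by the inequalities $(\beta,\cdot)>0$, $\beta\in I$. The two constructions are inverse to each other.
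\end{proof}

In particular, two roots spanning a plane that contains $2m$ roots are linked if and only if they form the angle $\pi-\pi/m$.

Let $c$ be proper, and choose a simple system uniformly at random. For a set $S$ of colors, let $p_S$ be the probability that it contains a positive root of each color in $S$. Then
\begin{equation}\label{eq-shift}
F_c(1+t_1,1+t_2,\dots)=|W|\sum_Sp_S\prod_{i\in S}t_i .
\end{equation}
If $F_c$ is stable, then Lemma~\ref{lem-Rayleigh} gives, for distinct colors $i,j,k$ and every real $t$,
\begin{equation}\label{eq-test}
(p_i+p_{ik}t)(p_j+p_{jk}t)-(1+p_kt)(p_{ij}+p_{ijk}t)\ge0 .
\end{equation}

\section{Stable polynomials of the coincidental types}\label{sec-coin}

In this section, we prove the existence part of Theorem~\ref{thm-main}~(ii).

\begin{prop}\label{prop-coin}
In types $A_n$, $B_n$, $I_2(m)$ and $H_3$, there is a coloring $c$ with as many colors as the rank such that $F_c$ is stable.
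\end{prop}

\begin{proof}
In types A and B, give the roots $e_j\pm e_i$ $(i<j)$ and $e_j$, whenever they belong to $\Phi$, the color $j$. Up to the names of the variables, $F_c$ is the descent top polynomial. Its stability is due to Br\"and\'en in type A and to Visontai and Williams in type B; see~\cite[Sections 3.1 and 3.2]{VW}.

In type $I_2(m)$, give one simple root the color $1$ and all other positive roots the color $2$. Then $F_c=1+x_1+(2m-3)x_2+x_1x_2$ and $\Delta_{12}F_c=2m-4\ge0$.

For type $H_3$, let $\tau=(1+\sqrt5)/2$. We write roots in the basis of simple roots $\alpha_1,\alpha_2,\alpha_3$, where $(\alpha_i,\alpha_i)=2$, $(\alpha_1,\alpha_2)=-\tau$, $(\alpha_2,\alpha_3)=-1$ and $(\alpha_1,\alpha_3)=0$. The fifteen positive roots are listed below. We give the roots $u_i$, $v_i$, $w_i$ the colors $1$, $2$, $3$, respectively.
\[
\begin{array}{c|ccccc}
i&1&2&3&4&5\\ \hline
u_i&(1,0,0)&(\tau,1,0)&(\tau,\tau,0)&(1,\tau,0)&(\tau^2,\tau^2,1)\\
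v_i&(0,1,0)&(0,1,1)&(\tau,\tau^2,1)&(\tau,\tau^2,\tau)&(\tau^2,2\tau,\tau)\\
w_i&(0,0,1)&(\tau,1,1)&(1,\tau,\tau)&(\tau,\tau,\tau)&(\tau^2,\tau^2,\tau)
\end{array}
\]
The roots span $6+10+15$ planes, which are orthogonal to the rotation axes of the icosahedron. Each plane contains exactly one linked pair of positive roots. The following list of linked pairs, sorted by inner product, is therefore complete:
\[
\begin{array}{r|l}
-\tau& u_1v_1,\ u_1v_2,\ u_2v_2,\ u_3w_1,\ u_4w_1,\ v_1w_2\\[2pt]
-1& u_1v_3,\ u_1v_4,\ u_3v_2,\ u_2w_1,\ u_2w_3,\ u_3w_3,\ u_4w_2,\ u_4w_4,\ v_1w_1,\ v_1w_4\\[2pt]
0& \text{the pairs within } u_1v_5w_1,\ u_2v_3w_4,\ u_3v_4w_2,\ u_4v_2w_5,\ u_5v_1w_3 .
\end{array}
\]
So the coloring is proper, and there are $11$, $12$ and $8$ linked pairs with colors $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$. Of the $120$ simple systems, $12$ contain a given root and $2$ contain a given linked pair. Hence the polynomial \eqref{eq-shift} is
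\[
G=120+60(t_1+t_2+t_3)+22t_1t_2+24t_1t_3+16t_2t_3+t_1t_2t_3 .
\]
We find
\begin{align*}
\Delta_{12}G&=240(2+t_3)^2+84t_3^2,\\
\Delta_{13}G&=180(2+t_2)^2+112t_2^2,\\
\Delta_{23}G&=420(2+t_1)^2+48t_1^2 .
\end{align*}
By Lemma~\ref{lem-Rayleigh}, $G$ is stable, and so is $F_c$.
\end{proof}

\section{The remaining exceptional types}\label{sec-exc}

We now show that the other exceptional groups fail the necessary condition of Proposition~\ref{prop-proper}. In types D and E, we normalize the roots by $(\beta,\beta)=2$. Two roots with inner product $0$ or $-1$ are then linked. Thus, in a proper coloring,
\begin{equation}\label{eq-class}
(\beta,\gamma)=1\quad\text{for all distinct roots $\beta,\gamma$ of the same color.}
\end{equation}

\begin{prop}\label{prop-exc}
In types $E_6$, $E_7$, $E_8$, $F_4$ and $H_4$, there is no proper coloring with as many colors as the rank.
\end{prop}

\begin{proof}
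Suppose that $c$ is such a coloring.

\smallskip\noindent\emph{Type $E_n$.}
By \eqref{eq-class}, a color class of size $k$ has Gram determinant $k+1$. It is linearly independent, so $|\Phi^+|\le n^2$. This excludes $E_7$ and $E_8$, which have $63$ and $120$ positive roots. In $E_6$ there are $36$ positive roots, so every class has size $6$ and spans a sublattice of determinant $7$. The root lattice has determinant $3$, which does not divide $7$.

\smallskip\noindent\emph{Type $F_4$.}
For signs $r,s,t$, write $[rst]=\frac12(e_1+re_2+se_3+te_4)$. The simple roots $e_2-e_3$, $e_3-e_4$, $e_4$, $[{-}{-}{-}]$ have different colors, which we call $1,2,3,4$. Two positive roots of equal length are linked if their inner product is negative. Two roots of different lengths are linked if it is nonpositive. Comparison with the simple roots leaves the following possibilities:
\[
\begin{array}{c|c|c|c|c}
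1\text{ or }2&1\text{ or }3&1\text{ or }4&2\text{ or }3&2\text{ or }4\\ \hline
e_2-e_4,\ e_2+e_3&e_2,\ e_1+e_4&e_1-e_3,\ [{+}{-}{-}]&e_3+e_4&e_1-e_2,\ [{-}{+}{-}],\ [{+}{+}{-}]
\end{array}
\]
If $c(e_2)=3$, then $c(e_3+e_4)=2$. Also, consecutive roots in the sequence
\[
e_2,\quad e_1+e_4,\quad e_2-e_4,\quad e_1-e_2
\]
are linked, which forces the colors $3,1,2,4$. The root $[{+}{+}{-}]$ is linked to $e_3+e_4$ and to $e_1-e_2$, so no color is left for it. If $c(e_2)=1$, then the sequence
\[
e_2,\quad e_1-e_3,\quad [{-}{+}{-}],\quad e_2+e_3,\quad [{+}{-}{-}],\quad e_1-e_2
\]
is forced in the same way to have the colors $1,4,2,1,4,2$. The root $[{+}{+}{-}]$ is linked to $e_1-e_3$ and to $e_1-e_2$, and again no color is left.

\smallskip\noindent\emph{Type $H_4$.}
This case also follows from the Kochen--Specker property of the $600$-cell~\cite{AL}. We give a short proof, modeled on the equality case of Hoffman's eigenvalue bound. The roots can be realized as the unit quaternions of the binary icosahedral group~\cite[Section 2.13]{Humphreys}. This identifies $\Phi^+$ with the alternating group $\mathrm{Alt}_5$, and two roots $g,g'$ are orthogonal exactly when $g^{-1}g'$ is an involution. Orthogonal roots are linked, since the subsystems $A_2$ and $I_2(5)$ contain no orthogonal pair.

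Let $f$ be the indicator function of a color class. If $V$ is one of the five Klein four-subgroups, then each coset $gV$ contains each color once. Summing $\sum_{v\in V}f(gv)=1$ over $V$, we see that $h=f-1/4$ satisfies
\[
\sum_th(gt)=-5h(g),
\]
where $t$ runs over the $15$ involutions. On the irreducible representations of dimensions $1,3,3,4,5$, the sum of the involutions acts by $15,-5,-5,0,3$. So $h$ lies in the isotypic components of the two representations of dimension $3$. Their characters take the values $3,-1,0$ on elements of orders $1,2,3$, and hence sum to zero over a subgroup $K\cong S_3$. These representations thus have no nonzero vector fixed by $K$. We obtain $\sum_{k\in K}h(k)=0$, that is, $\sum_{k\in K}f(k)=3/2$, which is impossible.
\end{proof}

\section{A multi-affine Eulerian polynomial of type D}\label{sec-D}

Throughout this section, $n\ge4$ and $\Phi^+=\{e_j\pm e_i: 1\le i<j\le n\}$. In contrast with the previous section, a proper coloring with $n$ colors does exist. Define
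\[
c^*(e_j-e_i)=j,\qquad c^*(e_j+e_i)=i\qquad(i<j).
\]
In the language of signed permutations, $c^*$ records the larger absolute value at a descent between letters of the same sign, and the smaller one at a descent between letters of opposite signs. The class of color $k$ is
\[
\{e_k-e_l: l<k\}\cup\{e_k+e_l: l>k\},
\]
which satisfies \eqref{eq-class}. So $c^*$ is proper. We first show that it is the only candidate.

\begin{prop}\label{prop-unique}
Every proper coloring of type $D_n$ with $n$ colors has classes of size $n-1$. It agrees with $c^*$ up to a diagram automorphism and a renaming of the colors.
\end{prop}

\begin{proof}
Put $e_{-a}=-e_a$, and view the root $e_a+e_b$ as the pair $\{a,b\}$. By \eqref{eq-class}, any two pairs in a class intersect. Hence the class is a triangle, or all its pairs contain a common element $a$, which we call its \emph{center}. In the second case, it contains at most one of $e_a\pm e_l$ for each $l$. So every class has at most $n-1$ roots. As $|\Phi^+|=n(n-1)$, equality holds for all of them.

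Let $n\ge5$. Then every class has a center $a$, and contains exactly one of $e_a\pm e_l$ for each $l\ne|a|$ in $[n]$. Let $m_k$ be the number of classes with center $\pm k$. Counting the positive roots supported on $\{k,l\}$ gives $m_k+m_l=2$, so all $m_k$ equal $1$. For $k\ge2$ the center is $+k$, because the class contains a positive root supported on $\{1,k\}$. Using the diagram automorphism $e_1\mapsto-e_1$, we may assume the same for $k=1$. Name each class by its center. For $i<j$, the root $e_j-e_i$ can only have color $j$, and then $e_j+e_i$ has color $i$.

Let $n=4$. Denote the central simple root by $\gamma$ and the others by $\alpha_1,\alpha_2,\alpha_3$, and put $\delta=\gamma+\alpha_1+\alpha_2+\alpha_3$. The positive roots having inner product $1$ with $\gamma$ are $\gamma+\delta$ and the three mutually orthogonal roots $\gamma+\alpha_i$. By symmetry, we may take the class of $\gamma$ to be $\{\gamma,\gamma+\delta,\gamma+\alpha_1\}$. The positive roots having inner product $1$ with $\alpha_i$ form the two orthogonal pairs
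\[
\{\gamma+\alpha_i,\ \delta\}\quad\text{and}\quad\{\gamma+\alpha_i+\alpha_j: j\ne i\},
\]
and the class of $\alpha_i$ takes one root from each. Hence the classes of $\alpha_1,\alpha_2,\alpha_3$ contain $\delta$, $\gamma+\alpha_2$, $\gamma+\alpha_3$, respectively. The three roots $\gamma+\alpha_i+\alpha_j$ can be distributed in two ways, and these are exchanged by swapping $\alpha_2$ and $\alpha_3$. So the coloring is unique up to symmetry.
\end{proof}

We next compute the probabilities in \eqref{eq-test}. To a set $I$ of roots we associate the multigraph on $[n]$ with an edge $\{i,j\}$ for each root $\pm e_i\pm e_j$ in $I$. If $I$ lies in a simple system, this graph is a disjoint union of paths, with at most one edge doubled.

\begin{lem}\label{lem-count}
Let $I$ be a set of $r<n$ roots that lies in a simple system. A random simple system contains $I$ with probability
\[
\frac{N(I)}{2^r\,n(n-1)\cdots(n-r)} .
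\]
Here $N(I)=2(n-r)$ if the graph has a double edge. Otherwise $N(I)=n-r+k$, where $k$ is the number of components with at least one edge.
\end{lem}

\begin{proof}
Put $m=n-r$. On $I^\perp$, the coordinates within a component agree up to sign, and they vanish if the component has a double edge. This leaves $m$ coordinates $z_1,\dots,z_m$. The induced hyperplanes are all the $z_a=\pm z_b$, together with some of the $z_a=0$. The latter all occur if there is a double edge. Otherwise they occur just for the $k$ components with an edge.

With all coordinate hyperplanes present, there are $2^mm!$ regions. Removing $z_a=0$ merges in pairs the $2^m(m-1)!$ regions on which $|z_a|$ is smallest. Thus the number of regions is $2^{m-1}(m-1)!\,N(I)$. Now apply Lemma~\ref{lem-faces} and divide by $2^{n-1}n!$.
\end{proof}

A set of at most three positive roots lies in a simple system if and only if its inner products are pairwise nonpositive. Indeed, such a set is linearly independent, and the roots in its span form a sum of systems of type A. In type A, a basis of roots $e_a-e_b$ with nonpositive inner products is a directed path, and so it is a simple system.

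\begin{prop}\label{prop-prob}
For the coloring $c^*$ and $i<j$, we have
\[
p_i=p_j=\frac12,\qquad p_{ij}=\frac14-\frac{n-1-(j-i)}{4n(n-2)},\qquad p_{12n}=\frac{n-3}{8(n-2)} .
\]
\end{prop}

\begin{proof}
Each class has $n-1$ roots, and each root occurs with probability $1/(2(n-1))$. This gives the first formula. The linked pairs with colors $i<j$ are of three kinds:
\begin{itemize}
\item One pair has equal supports, namely $e_i+e_j$ and $e_j-e_i$.
\item There are $n-3+j-i$ pairs with inner product $-1$. Of these, $n-2$ contain $e_j-e_i$, and the others consist of $e_i+e_l$ and $e_j-e_l$ with $i<l<j$.
\item There are $(n-2)(n-3)$ pairs with disjoint supports.
\end{itemize}
By Lemma~\ref{lem-count},
\[
p_{ij}=\frac{2(n-2)+(n-1)(n-3+j-i)+n(n-2)(n-3)}{4n(n-1)(n-2)},
\]
which simplifies to the second formula.

For the colors $1,2,n$, put $L=\{3,\dots,n-1\}$ and $u=|L|=n-3$. We first count the triples with a double edge. A double edge on $\{1,2\}$ can be completed by $e_n-e_2$ or by $e_n-e_l$ with $l\in L$. One on $\{1,n\}$ can be completed only by $e_2+e_l$, and one on $\{2,n\}$ only by $e_1+e_l$, again with $l\in L$. This gives $3u+1$ triples.

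If there is no double edge, the root of color $1$ is $e_1+e_a$ with $a\in L$. There are two cases.
\begin{itemize}
\item The root of color $2$ is $e_2-e_1$. The third root is $e_n-e_2$ or $e_n-e_a$, giving $k=1$, or one of the $u-1$ roots $e_n-e_l$ with $l\in L\setminus\{a\}$, giving $k=2$.
\item The root of color $2$ is $e_2+e_b$ with $b\in L\setminus\{a\}$. The third root $e_n-e_l$ gives $k=2$ for $l\in\{1,2,a,b\}$, and $k=3$ for the other $u-2$ values of $l$.
\end{itemize}
The sum of $N(I)$ over all triples is therefore
\[
2u(3u+1)+2u(n-2)+5u(u-1)(n-1)+u(u-1)(u-2)n=n(n-1)(n-3)^2 .
\]
Dividing by $8n(n-1)(n-2)(n-3)$ gives the third formula.
\end{proof}

We can now finish the classification.

\begin{proof}[Proof of Theorem~\ref{thm-main} (ii)]
The coincidental types are covered by Proposition~\ref{prop-coin}. Propositions~\ref{prop-proper} and~\ref{prop-exc} exclude all other types except $D_n$ with $n\ge4$. A diagram automorphism permutes the positive roots and the simple systems, so it does not change $F_c$. By Propositions~\ref{prop-proper} and~\ref{prop-unique}, it remains to consider $c^*$. Take $(i,j,k)=(1,n,2)$ in \eqref{eq-test}. By Proposition~\ref{prop-prob}, the constant term $p_1p_n-p_{1n}$ vanishes, while the coefficient of $t$ is
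\[
\frac{p_{12}+p_{2n}}2-\frac18-p_{12n}=\frac1{8n(n-2)} .
\]
So \eqref{eq-test} fails for small negative $t$, and $F_{c^*}$ is not stable.
\end{proof}

\section{Multivariate affine Eulerian polynomials}\label{sec-affine}

This section is devoted to Theorem~\ref{thm-affine}. The sets $w(-\widetilde\Pi)$ are the \emph{extended systems}, each consisting of a simple system and its lowest root. If $\widetilde F_c$ is multi-affine, we define $\widetilde p_S$ like $p_S$, using a random extended system. Then \eqref{eq-shift} and \eqref{eq-test} carry over. In particular, stability requires $\widetilde p_{1n}\le\widetilde p_1\widetilde p_n$.

\begin{proof}[Proof of Theorem~\ref{thm-affine} (i)]
In types A and C, coloring each root by its largest index gives the multi-affine stable polynomials of~\cite[Section 4]{VW}, with the ascent variables set to $1$. Conversely, suppose that $c$ has $n$ colors and $\widetilde F_c$ is multi-affine. Then $c$ is proper, so Proposition~\ref{prop-exc} excludes types E and F. In type D, we may assume that $c=c^*$, by Proposition~\ref{prop-unique}.

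In type B, the long roots of the extended systems form exactly the simple systems of $D_n$. So $c$ restricts to a proper coloring of $D_n$, and each class has $n-1$ long roots. The short root $e_k$ is linked to every long root with which it has nonpositive inner product. Hence the long roots in the class of $e_k$ have center $+k$. As in the proof of Proposition~\ref{prop-unique}, we conclude that, after renaming, $c(e_k)=k$ and $c=c^*$ on the long roots.

In both types, the distribution of the random extended system is invariant under all signed permutations. Thus an ordered pair of roots in an orbit $O$ lies in it with probability $N_O/|O|$, where $N_O$ is the number of ordered pairs from $\widetilde\Pi$ in $O$. The same argument for single roots gives $\widetilde p_1=\widetilde p_n=(n+1)/(2n)$. The table lists the orbits with $N_O>0$; only the first three occur in type D.
\[
\begin{array}{l|c|c}
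\text{orbit }O&|O|/(4n(n-1))&\text{pairs in $O$ colored }(1,n)\\ \hline
\text{long, long, disjoint supports}&(n-2)(n-3)&(n-2)(n-3)\\
\text{long, long, inner product }{-1}&2(n-2)&2(n-2)\\
\text{long, long, orthogonal, equal supports}&1&1\\
\text{short, long, orthogonal}&n-2&n-2\\
\text{long, short, orthogonal}&n-2&n-2\\
\text{short, long, inner product }{-1}&1&1\\
\text{long, short, inner product }{-1}&1&0
\end{array}
\]
The numbers $N_O$ add up to $n(n+1)$, and the last orbit has $N_O=1$ in type B. Hence, in both types,
\[
\widetilde p_{1n}-\widetilde p_1\widetilde p_n\ \ge\ \frac{n(n+1)-1}{4n(n-1)}-\frac{(n+1)^2}{4n^2}=\frac1{4n^2(n-1)}>0 .
\]
So $\widetilde F_c$ is not stable.
\end{proof}

We turn to the polynomial \eqref{eq-VW}. Let $\partial$ be the sum of the partial derivatives in all the variables $x_i$ and $y_i$. The polynomials of Visontai and Williams~\cite{VW} are determined by $B_0=1$, $\widetilde C_1=2x_1y_1$ and
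\[
B_m=(x_m+y_m)B_{m-1}+2x_my_m\,\partial B_{m-1},\qquad
\widetilde C_m=2x_my_m\,\partial\widetilde C_{m-1}.
\]

\begin{proof}[Proof of Theorem~\ref{thm-affine} (ii)]
For $\kappa>0$, define $P_0^{\kappa}=1$ and
\[
P_m^{\kappa}=\kappa(x_m+y_m)P_{m-1}^{\kappa}+x_my_m\,\partial P_{m-1}^{\kappa}.
\]
By induction, $B_m=2^mP_m^{1/2}$ and $\partial\widetilde C_m=2^mP_m^{1}$. Thus
\[
\widetilde B_n=2^nx_ny_n\bigl(2P_{n-1}^{1}-nP_{n-1}^{1/2}\bigr).
\]
Let $n\geq5$. Set $x_n=y_n=1$, and set $x_i=0$, $y_i=1$ for $5\le i\le n-1$. This turns $P_{n-1}^\kappa$ into $\kappa^{n-5}P_4^\kappa$. Next set $y_1=y_3=0$ and differentiate in $y_2$ and $y_4$. By the recurrence, $P_4^\kappa$ becomes
\[
\kappa^2(\kappa x_1+2x_2)(\kappa x_3+2x_4)+2\kappa(\kappa+1)^2x_3x_4 .
\]
If $\widetilde B_n$ were stable, Lemma~\ref{lem-closure} would give the stability of
\[
Q=2(x_1+2x_2)(x_3+2x_4)-b\,(x_1+4x_2)(x_3+4x_4)+b'x_3x_4,
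\]
where $b=2^{1-n}n$ and $b'$ is a real constant. However,
\[
\Delta_{12}Q=4\bigl(2(x_3+2x_4)-b(x_3+4x_4)\bigr)\bigl((x_3+2x_4)-b(x_3+4x_4)\bigr)
\]
is a product of two linearly independent linear forms, so it takes negative values. This contradicts Lemma~\ref{lem-Rayleigh}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} P.K. Aravind and F. Lee-Elkin, Two noncolourable configurations in four dimensions illustrating the Kochen--Specker theorem, J. Phys. A 31 (1998), 9829--9834.

\bibitem{BB} J. Borcea and P. Br\"and\'en, The Lee--Yang and P\'olya--Schur programs. I. Linear operators preserving stability, Invent. Math. 177 (2009), 541--569.

\bibitem{BBL} J. Borcea, P. Br\"and\'en and T.M. Liggett, Negative dependence and the geometry of polynomials, J. Amer. Math. Soc. 22 (2009), 521--567.

\bibitem{Branden} P. Br\"and\'en, Polynomials with the half-plane property and matroid theory, Adv. Math. 216 (2007), 302--320.

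\bibitem{BHVW} P. Br\"and\'en, J. Haglund, M. Visontai and D.G. Wagner, Proof of the monotone column permanent conjecture, in: Notions of Positivity and the Geometry of Polynomials, Birkh\"auser, 2011, 63--78.

\bibitem{Brenti} F. Brenti, $q$-Eulerian polynomials arising from Coxeter groups, European J. Combin. 15 (1994), 417--441.

\bibitem{DPS} K. Dilks, T.K. Petersen and J.R. Stembridge, Affine descents and the Steinberg torus, Adv. in Appl. Math. 42 (2009), 423--444.

\bibitem{HV} J. Haglund and M. Visontai, Stable multivariate Eulerian polynomials and generalized Stirling permutations, European J. Combin. 33 (2012), 477--487.

\bibitem{Humphreys} J.E. Humphreys, Reflection Groups and Coxeter Groups, Cambridge University Press, 1990.

\bibitem{SV} C.D. Savage and M. Visontai, The $\mathbf{s}$-Eulerian polynomials have only real roots, Trans. Amer. Math. Soc. 367 (2015), 1441--1466.

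\bibitem{VW} M. Visontai and N. Williams, Stable multivariate $W$-Eulerian polynomials, J. Combin. Theory Ser. A 120 (2013), 1929--1945; arXiv:1203.0791.

\bibitem{Wagner} D.G. Wagner, Multivariate stable polynomials: theory and applications, Bull. Amer. Math. Soc. 48 (2011), 53--84.

\bibitem{Williams} N. Williams, Cataland, Ph.D. thesis, University of Minnesota, 2013.

\bibitem{AYZ} A.L.B. Yang and P.B. Zhang, Mutual interlacing and Eulerian-like polynomials for Weyl groups, arXiv:1401.6273.

\bibitem{YZ} H.R.L. Yang and P.B. Zhang, Stable multivariate Narayana polynomials and labeled plane trees, arXiv preprint, 2024.

\end{thebibliography}

\end{document}
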